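\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{tcolorbox}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\GMM}{GMM}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}

\title{Fully Dynamic Matching:\\ A Short Proof of the $(2-\sqrt{2})$-Approximation in General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Azarmehr, Behnezhad, and Roghani [SODA'24] proved that the maximum matching size of a general graph can be maintained within a factor of $2-\sqrt2-\epsilon$ under edge insertions and deletions, in $2^{\poly(1/\epsilon)}\poly(\log n)$ worst-case update time and against adaptive adversaries. Their proof combines $b$-matchings, blossom inequalities, a coupling argument, and the simulation of a distributed algorithm.

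\smallskip
We give a short proof that needs none of these. We show that the estimator designed by Behnezhad [SODA'23] for bipartite graphs already achieves $2-\sqrt2$ on every graph. The new ingredient is a counting argument that swaps two edges in the order of a random greedy matching. The update time also improves, to $\poly(\log n,1/\epsilon)$.
\end{abstract}

\section{Introduction}

We consider an $n$-vertex graph $G$ whose edges are inserted and deleted one at a time. The task is to report, after every update, an estimate of its maximum matching size $\mu(G)$, using $\poly(\log n)$ time per update. Maintaining a maximal matching \cite{BGS} gives a $1/2$-approximation. Behnezhad \cite{Beh23} and Bhattacharya, Kiss, Saranurak, and Wajc \cite{BKSW} were the first to do better. Both maintain a maximal or almost maximal matching, and from time to time run the sublinear-time algorithm of \cite{Beh21} to estimate how much it can be augmented.

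\paragraph{Bipartite versus general graphs:}
These two works approach $2-\sqrt2\approx 0.585$ on bipartite graphs, but stay below $0.51$ on general graphs. Azarmehr, Behnezhad, and Roghani \cite{ABR} then reached $2-\sqrt2-\epsilon$ on general graphs. They show that a maximal matching and a random greedy $b$-matching together contain a large matching. This requires controlling the edge multiplicities of the $b$-matching and verifying blossom inequalities. To estimate the size of that large matching, they simulate a distributed algorithm on a subgraph accessible only through an oracle, which takes time exponential in $\poly(1/\epsilon)$. Later work on sublinear algorithms \cite{MRT} treats general graphs along the same lines, and we know of no simpler proof.

\paragraph{Our contribution:}
We prove the main theorem of \cite{ABR} by a more direct route, with a better dependence on $\epsilon$.

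\begin{tcolorbox}[boxrule=0pt,arc=0pt,colback=black!10]
\begin{theorem}[Formalized as Theorem~\ref{thm:formal}]\label{thm:main}
For every $\epsilon>0$, the maximum matching size of a fully dynamic general graph can be $(2-\sqrt2-\epsilon)$-approximated in $\poly(\log n,1/\epsilon)$ worst-case update time, against adaptive adversaries.
\end{theorem}
\end{tcolorbox}

We rely on three results from the earlier papers \cite{Beh21,Beh23,BKSW}, stated as Propositions~\ref{prop:reduction}--\ref{prop:sublinear}. They are the tools already needed for bipartite graphs, and \cite{ABR} uses a version of each. No result of \cite{ABR} is used. That paper also gives a deterministic two-pass streaming algorithm, which we do not revisit.

\paragraph{Relation to earlier ideas:}
The estimator is Behnezhad's \cite[Section~4]{Beh23}. It builds on the subsampling technique of Konrad, Magniez, and Mathieu \cite{KMM} and Konrad \cite{Konrad}, and its analysis in \cite{Beh23} depends on bipartiteness. The idea of using the randomness of the greedy order to handle general graphs comes from \cite{ABR}. Claim~\ref{clm:token} is the standard alternating-path property of greedy matchings, familiar from online matching \cite{KVV,BM}. Counting by maps between permutations is also a known way to study random greedy algorithms \cite{YYI,Beh21}. Our contribution is Claims~\ref{clm:swap} and~\ref{clm:sampling}, which extend the sampling bound of \cite{KMM} to vertices sampled in pairs.

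\paragraph{Paper organization:}
Section~\ref{sec:overview} explains the idea and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:warmup} recalls the bipartite argument as a warm-up. Section~\ref{sec:dynamic} proves the theorem.

\section{Technical Overview}\label{sec:overview}

Let $M$ be a maximal matching. The estimator keeps each edge of $M$ with probability $p=\sqrt2-1$, forming $M'$. It takes a greedy matching $N$ between the endpoints of $M'$ and the vertices missed by $M$, and its value is
\[
Z=|M|-|M'|+|N|.
\]
In every graph, $M'\cup N$ contains at least $|N|-|M'|$ disjoint augmenting paths for $M$, so $Z\le\mu(G)$. Odd cycles therefore cannot cause an overestimate, and only the size of $N$ has to be computed. What remains is to bound $\E|N|$ from below.

\paragraph{The challenge: vertices are sampled in pairs.}
The two ends of an edge $uu'\in M$ are sampled together, and in a general graph they may compete for a neighbor. Take an augmenting path $v,u,u',v'$ and add the chord $u'v$. If the greedy algorithm sees the chord first, it picks nothing else. Then $Z=1$ whether or not $uu'$ is sampled, while $\mu(G)=2$. So for a worst-case order the estimator is only a $1/2$-approximation. The interference can also be indirect: $u'$ takes the partner of another vertex, which takes the partner of a third, and so on until $v$ is taken.

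\paragraph{The solution: two good orders for each bad one.}
In the example, the chord comes first in two of the six orders. In the other four, both $uv$ and $u'v'$ are picked. We show that this ratio persists in every graph. From each order in which $u$ loses $v$ in this way, we obtain two orders in which $uv$ is picked, each by swapping a single pair of edges, and no order is obtained twice. In the analysis, a bad order costs $1-p$ and picking $uv$ gains $p$. Since $2p\ge 1-p$, the bipartite bound survives.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation:}
Graphs are simple. For a matching $M$, the set of its endpoints is $V(M)$. For disjoint vertex sets $A$ and $B$, the bipartite graph $G[A,B]$ consists of these vertices and the edges of $G$ between $A$ and $B$. The notation $\widetilde O(\cdot)$ hides $\poly(\log n)$ factors, and \emph{w.h.p.} means with probability at least $1-n^{-c}$ for an arbitrarily large constant $c$. Numbered references to other papers follow their arXiv versions.

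\subsection{Computational Model}

A fully dynamic graph $G=(V,E)$ has a fixed set of $n$ vertices, starts with no edges, and gains or loses one edge per update. A number $\widetilde\mu$ is an \emph{$\alpha$-approximation} if $\alpha\mu(G)\le\widetilde\mu\le\mu(G)$. An \emph{adaptive} adversary sees all past outputs before choosing the next update. Guarantees of randomized algorithms hold w.h.p. A time bound that holds w.h.p.\ can be enforced by a cutoff, counting a timeout as a failure.

\subsection{Background on Greedy Matchings}

Fix an order $\pi$ of the edges of a graph, and let $F$ be a subgraph. In step $i$, the greedy \emph{run on $F$} looks at the $i$-th edge of $\pi$. It \emph{accepts} the edge if the edge lies in $F$ and both endpoints are free, and \emph{rejects} it otherwise. Here a vertex is \emph{free in $F$} if it belongs to $F$ and is not covered by an edge accepted so far. The accepted edges form a maximal matching of $F$, denoted $\GMM(F,\pi)$.

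\begin{claim}\label{clm:token}
Let $F$ be bipartite with sides $L$ and $R$, let $z\in L$, and run greedy on $F$ and on $F-z$ with the same order. At all times exactly one vertex, called the \emph{token}, is free in one run and not in the other. The token starts at $z$. It moves only when a run accepts an edge incident to it, and then it moves to the other endpoint of that edge. A token in $L$ is free in $F$, and a token in $R$ is free in $F-z$.
\end{claim}

\begin{proof}
We use induction on the steps. The two runs make the same decision on any edge that avoids the token. Consider an edge $yy'$ where $y$ is the token. The run in which $y$ is not free rejects it. If the other run also rejects it, nothing changes. Otherwise $y'$ was free in both runs. Afterwards $y$ is free in neither, and $y'$ is free only in the run that rejected. Thus each move switches both the side of the token and the run in which it is free.
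\end{proof}

\section{Warm-up: Sampling Vertices Independently}\label{sec:warmup}

The following known bound is not used later, but our proof follows its accounting.

\begin{proposition}[\cite{KMM}]
Let $H$ be bipartite with sides $L$ and $R$, and fix an order of its edges. Keep all of $R$, and keep each vertex of $L$ independently with probability $p>0$. The greedy matching $N$ on the kept vertices satisfies $\E|N|\ge\frac{p}{1+p}\mu(H)$.
\end{proposition}

\begin{proof}
Let $uv$ be an edge of a maximum matching, with $u\in L$, and fix the sampling of all vertices other than $u$. If $u$ ends unmatched when it is kept, then its presence does not affect the run, and $v$ is matched whether or not $u$ is kept. Hence
\[
\Pr[u\in V(N)\mid u\text{ is kept}]+\Pr[v\in V(N)]\ge1.
\]
Summing over the maximum matching gives $\E|N|/p+\E|N|\ge\mu(H)$.
\end{proof}

If $G$ is bipartite, the two ends of an edge of $M$ lie in different components of $G[V(M),V\setminus V(M)]$. The sampling is then independent within each component, so this bound is enough.

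\section{The Fully Dynamic Algorithm}\label{sec:dynamic}

This section proves the following form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:formal}
For every $\epsilon>0$, there is a randomized fully dynamic algorithm for general graphs with $\poly(\log n,1/\epsilon)$ worst-case update time whose output after each update is, w.h.p., a $(2-\sqrt2-\epsilon)$-approximation of $\mu(G)$. It works against adaptive adversaries.
\end{theorem}

By a standard reduction, it is enough to answer queries in near-linear time when the matching is large. We state the reduction with approximation ratios below one.

\begin{proposition}[{\cite[Proposition~2.1]{BKSW}}; see also {\cite[Lemma~4.1]{Beh23}}]\label{prop:reduction}
Let $\epsilon\in(0,1)$ and $\alpha\in[1/2,1]$. Suppose a dynamic algorithm has worst-case update time $U$ and, provided that $\mu(G)\ge\epsilon n$, answers a query in time $Q$ with an $\alpha$-approximation of $\mu(G)$ w.h.p. Then an $(\alpha-O(\epsilon))$-approximation of $\mu(G)$ can be maintained at all times, w.h.p., in $(U+Q/n)\poly(\log n,1/\epsilon)$ worst-case update time. If the first algorithm works against adaptive adversaries, so does the second.
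\end{proposition}

Between queries we only maintain a matching that is close to maximal.

\begin{definition}
A matching is \emph{$\delta$-almost maximal} in $G$ if it is maximal in a subgraph obtained by deleting at most $\delta\mu(G)$ vertices of $G$.
\end{definition}

\begin{proposition}[{\cite[Lemma~2.5]{BKSW}}]\label{prop:amm}
For every $\delta\in(0,1)$, a $\delta$-almost maximal matching of a fully dynamic graph can be maintained w.h.p., against adaptive adversaries, in $\poly(\log n,1/\delta)$ worst-case update time.
\end{proposition}

Queries use the size estimator for random greedy matchings as a black box.

\begin{proposition}[\cite{Beh21}, as stated in {\cite[Proposition~4.4]{Beh23}}]\label{prop:sublinear}
Let $F$ be an $n$-vertex graph given by adjacency matrix queries, and let $g(F)=\E_\pi|\GMM(F,\pi)|$ for a uniformly random order $\pi$. For every $\delta>0$, there is a randomized algorithm that w.h.p.\ takes $\widetilde O(n/\delta^3)$ time and returns a number in $[g(F)-\delta n,\ g(F)]$.
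\end{proposition}

\paragraph{Notation:}
Let $p=\sqrt2-1$. Let $M$ be a $\delta$-almost maximal matching of $G$, and let $R=V\setminus V(M)$. Fix a maximum matching $M^*$ of $G$, and let $M^*_j$ be the set of its edges with exactly $j$ endpoints in $V(M)$. Let $M'$ contain each edge of $M$ independently with probability $p$. For a uniformly random order $\pi$, set
\[
N=\GMM\big(G[V(M'),R],\pi\big)\qquad\text{and}\qquad Z=|M|-|M'|+|N|.
\]
Algorithm~\ref{alg:main} estimates $\E[Z]$.

\begin{algorithm}[ht]
\caption{Answering Queries in General Graphs}\label{alg:main}
\textbf{Parameters:} $p=\sqrt2-1$, an accuracy $\delta\in(0,1)$, and $r=\Theta(\delta^{-2}\log n)$.

\textbf{Update:} maintain a $\delta$-almost maximal matching $M$ by Proposition~\ref{prop:amm}.

\textbf{Query:}

\For{$i=1,\dots,r$}{
Form $M'_i$ by keeping each edge of $M$ independently with probability $p$.

Let $\widetilde g_i$ be the output of Proposition~\ref{prop:sublinear} on $H_i=G[V(M'_i),R]$.
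}
\Return $\widetilde\mu=\frac1r\sum_{i=1}^r\big(|M|-|M'_i|+\widetilde g_i\big)$.
\end{algorithm}

\subsection{Approximation Ratio}

The goal of this subsection is the following claim.

\begin{claim}\label{clm:approx}
We always have $0\le Z\le\mu(G)$. Moreover, $\E[Z]\ge(2-\sqrt2)(1-\delta)\mu(G)$.
\end{claim}

\paragraph{Proof outline:}
Claim~\ref{clm:swap} finds two good orders for each bad one. Claim~\ref{clm:sampling} uses this to recover the bound of the warm-up. Claim~\ref{clm:approx} then follows by the same calculation as for bipartite graphs.

\begin{claim}\label{clm:swap}
Let $F_2$ be a bipartite graph with sides $L$ and $R$, and let $uv$ and $u'v'$ be disjoint edges of it with $u,u'\in L$. Let $F_0=F_2-u-u'$. For an order $\pi$ of the edges of $F_2$, write $N_2=\GMM(F_2,\pi)$ and $N_0=\GMM(F_0,\pi)$. Call $\pi$ \emph{bad for $u$} if $u\notin V(N_2)$ and $v,v'\notin V(N_0)$. Then, for a uniformly random $\pi$,
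\[
\Pr[uv\in N_2]\ \ge\ 2\Pr[\pi\text{ is bad for }u].
\]
\end{claim}

\begin{proof}
Let $F_1=F_2-u$. We follow the token of Claim~\ref{clm:token} for the runs on $F_1$ and $F_0=F_1-u'$, so the token starts at $u'$. The run on $F_2$ agrees with the run on $F_1$ until $u$ is matched. Therefore:
\begin{quote}
$(*)$ The run on $F_2$ matches $u$ by the first edge $uy$, if any, such that $y$ is free in $F_1$ when $uy$ is reached.
\end{quote}

Let $\pi$ be bad for $u$. By $(*)$, the run on $F_1$ accepts some edge $xv$ at a step $t$ before $uv$ is reached. Until step $t$, both $u$ and $v$ are free in $F_2$. The run on $F_0$ rejects $xv$ although $v$ is free there, so the token just before step $t$ is $x$. We build two orders from $\pi$: one by Rule~1, and one by whichever of Rules~2 and~3 applies. In each we check that $uv\in N_2$, and we record where the token is when $uv$ is reached.

\smallskip
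\emph{Rule 1: swap $uv$ with $xv$.}
The steps before $t$ are unchanged, so the run on $F_2$ accepts $uv$ at step $t$. The token is then $x\in L$.

\smallskip
\emph{Rule 2, if $x\ne u'$.}
The token moved to $x$ from some $w\in R$ at a step $s<t$, when the run on $F_0$ accepted $xw$. In particular $w\in V(N_0)$, so $w\ne v'$. Swap $uv$ with $xw$. The steps before $s$ are unchanged, so the run on $F_2$ accepts $uv$ at step $s$. The token is then $w\in R\setminus\{v'\}$.

This swap does not change the matching found on $F_1$. Indeed, $uv$ is not in $F_1$, and $xw$ is rejected at both its old and its new position, because $w$ is matched in $F_1$ before step $s$. So $x$ is still the partner of $v$ in $F_1$.

\smallskip
\emph{Rule 3, if $x=u'$.}
Under $\pi$, the token stays at $u'$ until step $t$. During that time $v'$ is free in $F_0$, hence also in $F_1$, so $u'v'$ comes after step $t$. Swap $u'v$ with $u'v'$. The run on $F_1$ now accepts $u'v'$ at step $t$. The run on $F_0$ is unaffected and never matches $v$ or $v'$. So after step $t$, the token stays at $v$ under $\pi$ and stays at $v'$ under the new order.

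Consequently, under the new order $v$ is always free in $F_1$, and any other vertex that is free in $F_1$ is also free at the same step under $\pi$. The edges at $u$ have not moved, and none was accepted under $\pi$. By $(*)$, the run on $F_2$ now accepts $uv$. This happens after step $t$, so the token is then $v'$.

\smallskip
It remains to show that no order $\sigma$ is built twice. Look at the token when $uv$ is reached under $\sigma$.
\begin{itemize}
\item If it lies in $L$, then Rule~1 was used, and the token is $x$.
\item If it lies in $R\setminus\{v'\}$, then Rule~2 was used, the token is $w$, and $x$ is the partner of $v$ in $\GMM(F_1,\sigma)$.
\item If it is $v'$, then Rule~3 was used.
\end{itemize}
In each case $\sigma$ determines the rule and the swapped pair, and hence $\pi$. So the orders with $uv\in N_2$ are at least twice as many as the orders that are bad for $u$.
\end{proof}

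\begin{claim}\label{clm:sampling}
We have $\E|N|\ge\frac{p}{1+p}|M^*_1|$.
\end{claim}

\begin{proof}
For $e\in M$, let $R_e$ be the set of vertices of $R$ that $M^*$ matches to an endpoint of $e$. These sets are disjoint, each has at most two elements, and their sizes sum to $|M^*_1|$. We show that every $e\in M$ satisfies
\begin{equation}\label{eq:local}
\E\big[\,|e\cap V(N)|\ \big|\ e\in M'\big]+\E|R_e\cap V(N)|\ \ge\ |R_e|.
\end{equation}
Each edge of $N$ has one endpoint in $V(M')$ and one in $R$. So summing \eqref{eq:local} over $M$ gives $\E|N|/p+\E|N|\ge|M^*_1|$, which is the claim.

Fix $e=uu'$ and condition on the sampling of all other edges of $M$. Let $F_2$ be the graph $G[V(M'),R]$ when $e$ is sampled, so that $F_0=F_2-u-u'$ is the graph when it is not. Let $N_2$ and $N_0$ be their greedy matchings under a common uniformly random order $\pi$. Put
\[
a=|e\cap V(N_2)|,\qquad b_2=|R_e\cap V(N_2)|,\qquad b_0=|R_e\cap V(N_0)|.
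\]
Under the conditioning, the left side of \eqref{eq:local} equals
\begin{equation}\label{eq:split}
p\,\E[a+b_2]+(1-p)\,\E[a+b_0].
\end{equation}

Since $N_2$ is maximal, $a+b_2\ge|R_e|$. If $a=0$, then $N_0=N_2$ and so $b_0=b_2$. Hence $a+b_0\ge|R_e|$ as well, unless $|R_e|=2$, $a=1$, and $b_0=0$. This settles the case $|R_e|\le1$.

Now let $R_e=\{v,v'\}$ with $uv,u'v'\in M^*$, and set
\[
\beta=\Pr[\pi\text{ is bad for }u]+\Pr[\pi\text{ is bad for }u'].
\]
If $a=1$ and $b_0=0$, then $\pi$ is bad for $u$ or for $u'$. Thus $\E[a+b_0]\ge2-\beta$. On the other hand, $N_2$ covers at least one endpoint of each of $uv$ and $u'v'$, and covers both endpoints when it contains the edge. Applying Claim~\ref{clm:swap} to $u$ and, symmetrically, to $u'$ gives
\[
\E[a+b_2]\ \ge\ 2+\Pr[uv\in N_2]+\Pr[u'v'\in N_2]\ \ge\ 2+2\beta.
\]
So \eqref{eq:split} is at least $2+(3p-1)\beta$. This is at least $2$, because $p=\sqrt2-1>1/3$.
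\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:approx}]
Clearly $Z\ge0$. For the upper bound we argue as in \cite{Beh23}. The matching $N$ covers $|N|$ endpoints of $M'$, so at least $|N|-|M'|$ edges of $M'$ have both endpoints covered. Each such edge, together with its two neighboring edges in $N$, forms an augmenting path for $M$. These paths are vertex-disjoint because $M$ and $N$ are matchings. Hence $\mu(G)\ge|M|+|N|-|M'|=Z$.

For the lower bound, counting the vertices of $V(M)$ gives $|M|\ge|M^*_2|+\frac12|M^*_1|$. Each edge of $M^*_0$ contains one of the at most $\delta\mu(G)$ vertices whose deletion makes $M$ maximal, so $|M^*_1|+|M^*_2|\ge(1-\delta)\mu(G)$. Our choice of $p$ satisfies $1-p=\frac{2p}{1+p}=2-\sqrt2$. By Claim~\ref{clm:sampling},
\begin{align*}
\E[Z]=(1-p)|M|+\E|N|
&\ge(1-p)\Big(|M^*_2|+\tfrac12|M^*_1|\Big)+\frac{p}{1+p}|M^*_1|\\
&=(2-\sqrt2)\big(|M^*_1|+|M^*_2|\big)\ \ge\ (2-\sqrt2)(1-\delta)\mu(G).\qedhere
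\end{align*}
\end{proof}

\subsection{Implementation and Update Time Analysis}

\begin{lemma}\label{lem:query}
Algorithm~\ref{alg:main} has $\poly(\log n,1/\delta)$ worst-case update time. W.h.p., even against an adaptive adversary, a query takes $\widetilde O(n/\delta^5)$ time and returns $\widetilde\mu$ with
\[
(2-\sqrt2)\mu(G)-3\delta n\ \le\ \widetilde\mu\ \le\ \mu(G).
\]
\end{lemma}

\begin{proof}
Besides $M$, we store the edges of $G$ in a balanced search tree, so the update time follows from Proposition~\ref{prop:amm}. We never construct $H_i$. We view it as a graph on $V$ by adding isolated vertices, and we mark $V(M'_i)$ and $R$ in $O(n)$ time. An adjacency query to $H_i$ then takes $O(\log n)$ time. The $r$ calls to Proposition~\ref{prop:sublinear} take $\widetilde O(n/\delta^5)$ time in total.

By Proposition~\ref{prop:amm}, $M$ is $\delta$-almost maximal w.h.p., also against an adaptive adversary. Each query uses fresh random bits, so we may fix $G$ and such an $M$. The variables $Z_i=|M|-|M'_i|+g(H_i)$ are independent copies of $\E[Z\mid M']$. By Claim~\ref{clm:approx}, they lie in $[0,\mu(G)]\subseteq[0,n]$ and have mean at least $(2-\sqrt2)\mu(G)-\delta n$. By Hoeffding's inequality, their average falls more than $\delta n$ below this mean with probability at most $e^{-2\delta^2r}$, which is polynomially small in $n$. Finally, w.h.p.\ $g(H_i)-\delta n\le\widetilde g_i\le g(H_i)$ for all $i$. Then $\widetilde\mu$ is at most the average of the $Z_i$, and at most $\delta n$ below it.
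\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
We may assume $\epsilon\le1/20$. Run Algorithm~\ref{alg:main} with $\delta=\epsilon^2/3$. If $\mu(G)\ge\epsilon n$, then $3\delta n\le\epsilon\mu(G)$, so by Lemma~\ref{lem:query} a query returns a $(2-\sqrt2-\epsilon)$-approximation w.h.p. Now apply Proposition~\ref{prop:reduction} with $U=\poly(\log n,1/\epsilon)$ and $Q=n\poly(\log n,1/\epsilon)$. It maintains a $(2-\sqrt2-O(\epsilon))$-approximation against adaptive adversaries in $\poly(\log n,1/\epsilon)$ worst-case update time. Dividing $\epsilon$ by a constant completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR}
Amir Azarmehr, Soheil Behnezhad, and Mohammad Roghani.
\newblock Fully dynamic matching: $(2-\sqrt2)$-approximation in polylog update time.
\newblock In \emph{SODA}, 2024. arXiv:2307.08772.

\bibitem{BGS}
Surender Baswana, Manoj Gupta, and Sandeep Sen.
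\newblock Fully dynamic maximal matching in $O(\log n)$ update time (corrected version).
\newblock \emph{SIAM J. Comput.}, 47(3):617--650, 2018.

\bibitem{Beh21}
Soheil Behnezhad.
\newblock Time-optimal sublinear algorithms for matching and vertex cover.
\newblock In \emph{FOCS}, pages 873--884, 2021. arXiv:2106.02942.

\bibitem{Beh23}
Soheil Behnezhad.
\newblock Dynamic algorithms for maximum matching size.
\newblock In \emph{SODA}, pages 129--162, 2023. arXiv:2207.07607.

\bibitem{BKSW}
Sayan Bhattacharya, Peter Kiss, Thatchaphol Saranurak, and David Wajc.
\newblock Dynamic matching with better-than-2 approximation in polylogarithmic update time.
\newblock In \emph{SODA}, pages 100--128, 2023. arXiv:2207.07438.

\bibitem{BM}
Benjamin Birnbaum and Claire Mathieu.
\newblock On-line bipartite matching made simple.
\newblock \emph{SIGACT News}, 39(1):80--87, 2008.

\bibitem{KVV}
Richard M. Karp, Umesh V. Vazirani, and Vijay V. Vazirani.
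\newblock An optimal algorithm for on-line bipartite matching.
\newblock In \emph{STOC}, pages 352--358, 1990.

\bibitem{Konrad}
Christian Konrad.
\newblock A simple augmentation method for matchings with applications to streaming algorithms.
\newblock In \emph{MFCS}, pages 74:1--74:16, 2018.

\bibitem{KMM}
Christian Konrad, Fr\'ed\'eric Magniez, and Claire Mathieu.
\newblock Maximum matching in semi-streaming with few passes.
\newblock In \emph{APPROX/RANDOM}, pages 231--242, 2012.

\bibitem{MRT}
Sepideh Mahabadi, Mohammad Roghani, and Jakub Tarnawski.
\newblock A $0.51$-approximation of maximum matching in sublinear $n^{1.5}$ time.
\newblock arXiv:2506.01669, 2025.

\bibitem{YYI}
Yuichi Yoshida, Masaki Yamamoto, and Hiro Ito.
\newblock An improved constant-time approximation algorithm for maximum matchings.
\newblock In \emph{STOC}, pages 225--234, 2009.

\end{thebibliography}

\end{document}
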